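\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathscr{B}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Sop}{\mathscr{S}}
\newcommand{\Jop}{\mathscr{J}}
\newcommand{\N}{\mathbb N}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hT}{\widehat T}
\newcommand{\hS}{\widehat S}

\begin{document}
\raggedbottom

\title[Completely continuous Calkin algebras]{Every Unital Banach Algebra Is a Completely Continuous Calkin Algebra}
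\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\V(X)$ denote the ideal of completely continuous operators on a Banach space $X$. We prove that every unital Banach algebra, of any density character, is isometrically isomorphic to $\B(X)/\V(X)$ for some $X$. By a theorem of Acuaviva and Acuaviva, this is false for the compact and for the approximable operators. We show that it is also false for the weakly compact operators and, if there is a Ramsey cardinal, for the strictly singular operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and organisation}\label{sec:introduction}

Let $X$ be a Banach space and let $\B(X)$ be its algebra of bounded operators. An operator is \emph{completely continuous} if it sends weakly null sequences to norm-null sequences. These operators form a closed two-sided ideal $\V(X)$, and
\begin{equation*}
 \A(X)\subseteq\K(X)\subseteq\V(X),
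\end{equation*}
where $\A(X)$ and $\K(X)$ are the approximable and the compact operators. Complete continuity is the form in which Hilbert first considered compactness. On Hilbert space the three ideals coincide, and the quotient is the algebra studied by Calkin \cite{Calkin}. More generally, Rosenthal's $\ell_1$-theorem gives $\V(X)=\K(X)$ whenever $X$ does not contain $\ell_1$. Thus
\begin{equation*}
 \B(X)/\A(X),\qquad \B(X)/\K(X),\qquad \B(X)/\V(X)
\end{equation*}
are three natural extensions of Calkin's definition to Banach spaces. We call the third the \emph{completely continuous Calkin algebra} of $X$.

The realisation problem asks whether every unital Banach algebra occurs as such a quotient; for the compact operators, see \cite{Tarbard,HK}. The positive results began with the scalar field, realised by Argyros and Haydon \cite{AH}. They now include $C(K)$ for every compact metric space $K$, by Motakis \cite{Motakis}, and the bounded inverse limits of sequences of finite-dimensional algebras, by Liu and Shen \cite{LS1}; see also \cite{LS2}. Quotients by the ideals $\Sop(X)$ and $\W(X)$ of strictly singular and of weakly compact operators are computed for particular spaces in \cite{GM,PB,GST}. Each of these realisation theorems concerns a special class of algebras, of cardinality at most $\mathfrak c=2^{\aleph_0}$.

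In the other direction, Horv\'ath and Kania \cite{HK} found algebras which are not Calkin algebras of separable spaces. Acuaviva and Acuaviva \cite{AA,AAWild} removed the separability assumption: the algebra constructed in \cite{AA} is isomorphic to neither $\B(X)/\A(X)$ nor $\B(X)/\K(X)$, whatever the space $X$. The first two definitions therefore give a negative answer. Our main result is that the third gives a positive answer, with no hypothesis on the algebra.

\begin{theorem}\label{thm:main}
Let $A$ be a unital Banach algebra. There is a Banach space $X$, of density character at most $(|A|^{\aleph_0})^+$, such that
\begin{equation*}
 A\cong\B(X)/\V(X)
\end{equation*}
isometrically as unital Banach algebras.
\end{theorem}

The theorem applies, for example, to every unital $C^*$-algebra, to $\B(E)$ for every non-zero Banach space $E$, and to the counterexamples of \cite{HK,AA,AAWild}. It shows that every unital Banach algebra is the quotient of an ordinary Calkin algebra by the canonical ideal $\V(X)/\K(X)$. It also shows that the closed ideals of $\B(X)$ containing $\V(X)$ can reproduce the closed ideal lattice of any unital Banach algebra. The proof is carried out in ZFC and uses no earlier construction of a space with few operators.

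Our second result shows that the choice of ideal matters. We say that a cardinal $\mu$ has property (R) if every colouring of the finite subsets of $\mu$ with $\mathfrak c$ colours admits an uncountable set $H\subseteq\mu$ such that, for each $n$, all $n$-element subsets of $H$ have the same colour. Ramsey cardinals, and in particular measurable cardinals, have this property \cite[Chapter~17]{Jech}.

\begin{theorem}\label{thm:negative}
Let $\mu>\mathfrak c$ be a cardinal, and let $A$ be the quotient of $\B(\ell_1(\mu))$ by a maximal two-sided ideal. Then, for every Banach space $X$, the simple unital Banach algebra $A$ is isomorphic to none of
\begin{equation*}
 \B(X)/\A(X),\qquad\B(X)/\K(X),\qquad\B(X)/\W(X).
\end{equation*}
If $\mu$ has property \textup{(R)}, then $A$ is not isomorphic to $\B(X)/\Sop(X)$ either.
\end{theorem}

The new cases here are $\W$ and $\Sop$. We do not know whether property (R) is needed, nor what happens for the inessential operators. We also do not obtain a description of the algebras of the form $\B(X)/\K(X)$.

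\subsection{Proof strategy and organisation}

The obstruction in \cite{AA} comes from matrix units which force $X$ to contain a complemented copy of $\ell_1$. The projection onto such a copy is completely continuous, so it is harmless for Theorem~\ref{thm:main}. However, other matrix units force a complemented copy of $\ell_2$ as soon as $A$ acts on $X$; see Remark~\ref{rem:nosplit}. We must therefore build a space on which $A$ acts only modulo $\V(X)$.

The elements of $X$ will be functions with values in the semigroup algebra $F=\ell_1(B_A)$, which has $A$ as a quotient. The norm is the sum of two terms. The first is a weighted $\ell_1$-norm, and by Schur's theorem it tends to zero along weakly null sequences. The second depends only on the associated $A$-valued function. Thus $F$ acts on $X$, and the kernel of $F\to A$ acts by completely continuous operators.

It remains to exclude all other operators. The second term of the norm distinguishes four subspaces, each at its own sequence of scales, and this forces every operator $T$ to commute asymptotically with two auxiliary maps $U$ and $D$. These maps attach to each sequence $(u_k)$ from a suitable class a family of ladders in a large cardinal. Different sequences are assigned disjoint stationary sets. A pigeonhole argument produces a ladder which $T$ cannot move into a different stationary set, and it follows that $T$ multiplies $(u_k)$ by elements of $A$. Comparing sequences, we find that a single element of $A$ works for all of them.

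Realising an algebra by distinguished submodules, and obtaining rigidity from ladders on stationary sets, are methods from module theory due to Shelah, Corner, and G\"obel and May \cite{Shelah74,Corner,GoebelMay}. Set-theoretic constructions of Banach spaces with few operators go back to Shelah \cite{Shelah78}. The use of widely separated scales comes from \cite{MR}, and our sum of $K$-functionals is modelled on \cite{DFJP}.

Section~\ref{sec:preliminaries} contains the notation and the results that we quote. Theorem~\ref{thm:negative} is proved in Section~\ref{sec:obstruction}, which is independent of the rest. We construct $X$ in Section~\ref{sec:space} and study its weakly null sequences in Section~\ref{sec:weakly-null}. In Section~\ref{sec:operators} we determine its operators and prove Theorem~\ref{thm:main}.

\begin{remark}[Scalars and units]
All arguments work over both the real and the complex field. The identity of a unital Banach algebra is assumed to have norm one. This can always be arranged by an equivalent renorming.
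\end{remark}

\section{Notation and preliminary results}\label{sec:preliminaries}

We put $\N=\{1,2,\ldots\}$ and write $B_Y$ for the closed unit ball of $Y$. Operators are bounded and linear. An ordinal is identified with the set of its predecessors. We use the following classical results.

\begin{enumerate}[label=(\alph*)]
\item Weakly null sequences in $\ell_1(I)$ are norm null, for every set $I$ (Schur).
\item Every bounded sequence in a Banach space has a subsequence which is weakly Cauchy or equivalent to the unit vector basis of $\ell_1$ (Rosenthal \cite{Rosenthal}, Dor \cite{Dor}).
\item Every separable subspace of a weakly compactly generated Banach space is contained in a separable complemented subspace (Amir and Lindenstrauss \cite{AL}).
\item If $\kappa$ is an uncountable regular cardinal, then $\{\delta<\kappa:\operatorname{cf}\delta=\omega\}$ is the union of $\kappa$ pairwise disjoint stationary sets \cite[Chapter~8]{Jech}.
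\end{enumerate}

We shall apply Schur's theorem mostly in the following standard form.

\begin{lemma}[Tails in $\ell_1$-sums]\label{lem:tails}
Let $(x_k)$ be a weakly null sequence in an $\ell_1$-sum $(\bigoplus_{i\in I}Y_i)_{\ell_1}$ of Banach spaces, and let $\varepsilon>0$. There is a finite set $I_0\subseteq I$ such that
\begin{equation*}
 \sum_{i\notin I_0}\norm{x_k(i)}<\varepsilon\qquad(k\in\N).
\end{equation*}
\end{lemma}

\begin{proof}
Otherwise there are disjoint finite sets $I_m\subseteq I$ and indices $k_m$ with $\sum_{i\in I_m}\norm{x_{k_m}(i)}>\varepsilon/2$. No index occurs infinitely often, so $k_m\to\infty$. For $i\in I_m$, choose $\varphi_i\in B_{Y_i^*}$ norming $x_{k_m}(i)$, and put $\varphi_i=0$ for the remaining $i$. The operator $x\mapsto(\varphi_i(x(i)))_{i\in I}$ sends $(x_k)$ to a weakly null sequence in $\ell_1(I)$ which is not norm null. This contradicts Schur's theorem.
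\end{proof}

\section{The obstruction for weakly compact and strictly singular operators}\label{sec:obstruction}

Let $\mu$ and $A$ be as in Theorem~\ref{thm:negative}. Identify $\ell_1(\mu)$ with the $\ell_1$-sum of $\mu$ copies of itself. The coordinate inclusions, and the maps $(y_\alpha)\mapsto\sum_\alpha c_\alpha y_\alpha$ for $c\in\ell_\infty(\mu)$, determine elements $u_\alpha$ and $v_c$ of $A$. The map $c\mapsto v_c$ is linear, and
\begin{equation}\label{eq:rows}
 v_cu_\alpha=c_\alpha1_A,\qquad\norm{u_\alpha}\leq1,\qquad\norm{v_c}\leq\norm c_\infty.
\end{equation}
In particular, the elements $u_\alpha$ are distinct, so $|A|>\mathfrak c$.

Throughout this section, $\Jop$ is one of $\A,\K,\W,\Sop$, and we suppose that
\begin{equation*}
 \theta\colon\B(X)\longrightarrow A
\end{equation*}
is a bounded surjective homomorphism with kernel $\Jop(X)$. Choose $C>0$ such that every element of $B_A$ has a lift of norm at most $C$, and fix such lifts $U_\alpha$ and $V_c$ of $u_\alpha$ and $v_c$, for $\alpha<\mu$ and $\norm c_\infty\leq1$.

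\begin{lemma}[Operators with separable range]\label{lem:separable}
Every operator on $X$ with separable range belongs to $\Jop(X)$. In particular, $X$ contains no complemented copy of $\ell_1$.
\end{lemma}

\begin{proof}
The operators with separable range form a two-sided ideal. If its image under $\theta$ is non-zero, then simplicity gives an operator $R$ such that $\theta(R)=1_A$ and $Y=\overline{R(X)}$ is separable. For every $T\in\B(X)$ we have $\theta(T)=\theta(RTR)$, and $RTR$ is determined by $RT|_Y\in\B(Y)$. Hence $|A|\leq|\B(Y)|\leq\mathfrak c$, a contradiction. Finally, a projection onto a copy of $\ell_1$ is neither weakly compact nor strictly singular.
\end{proof}

The next lemma is a variant of the matrix-unit obstruction of \cite{AA}.

\begin{lemma}[Generation by small operators]\label{lem:generation}
There is a sequence $(G_n)$ in $\Jop(X)$, with $\norm{G_n}\leq1$, whose ranges span a dense subspace of $X$.
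\end{lemma}

\begin{proof}
For $i\in\N$, write $V_i$ for $V_c$, where $c$ is the indicator function of $\{i\}$. By \eqref{eq:rows}, for every finite sequence of signs $\epsilon=(\epsilon_i)_{i\leq n}$ there is $G_\epsilon\in\Jop(X)$ with
\begin{equation*}
 \Bigl\|\sum_{i\leq n}\epsilon_iV_i+G_\epsilon\Bigr\|\leq C.
\end{equation*}
Let $N$ be the closed linear span of the ranges of the operators $G_\epsilon$ and $V_iU_j-\delta_{ij}I_X$, for $i,j\in\N$. These form a countable subset of $\Jop(X)$, so it suffices to show that $N=X$.

If not, choose $\varphi\in N^\perp$ of norm one and $x\in X$ with $\varphi(x)=1$. The functionals $f_i=\varphi V_i$ satisfy $\norm{\sum_{i\leq n}\epsilon_if_i}\leq C$ for all choices of signs. Thus $\Theta y=(f_i(y))_{i\in\N}$ defines an operator $X\to\ell_1$. It maps the bounded sequence $(U_jx)$ to the unit vector basis, and hence it has a bounded right inverse. This contradicts Lemma~\ref{lem:separable}.
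\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
We obtain a contradiction for each choice of $\Jop$. If $\Jop=\A$ or $\Jop=\K$, then $X$ is separable by Lemma~\ref{lem:generation}. Lemma~\ref{lem:separable} gives $I_X\in\Jop(X)$, which is impossible.

If $\Jop=\W$, then $X$ is weakly compactly generated by Lemma~\ref{lem:generation}. It is not reflexive, since $I_X\notin\W(X)$, and so it has a separable non-reflexive subspace. By the Amir--Lindenstrauss theorem there is a projection on $X$ with separable non-reflexive range. This contradicts Lemma~\ref{lem:separable}.

Now let $\Jop=\Sop$, and suppose that $\mu$ has property (R). The operator
\begin{equation*}
 R\colon\ell_1(\N,X)\longrightarrow X,\qquad R\bigl((x_n)\bigr)=\sum_n2^{-n}G_nx_n,
\end{equation*}
has dense range, and it is strictly singular because it is a norm limit of strictly singular operators. Fix a separable infinite-dimensional subspace $Y\subseteq X$ and a dense sequence $(y_m)$ in its unit sphere. For $\alpha<\mu$ and $m\in\N$, choose $x_{\alpha,m}$ such that
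\begin{equation}\label{eq:approx-R}
 \norm{Rx_{\alpha,m}-U_\alpha y_m}<\frac1{8C}.
\end{equation}
Colour the set $\{\alpha_1<\dots<\alpha_n\}$ by the countable list of numbers
\begin{equation*}
 \norm{x_{\alpha_1,m}},\qquad\Bigl\|\sum_{i\leq n}q_iRx_{\alpha_i,m}\Bigr\|,
\end{equation*}
where $m\in\N$ and the $q_i$ range over a fixed countable dense set of scalars. Let $H$ be the set provided by (R).

Fix $m$. The sequences $(Rx_{\alpha_i,m})_{i\in\N}$, for $\alpha_1<\alpha_2<\cdots$ in $H$, are all isometrically equivalent. They are not equivalent to the unit vector basis of $\ell_1$, because $(x_{\alpha,m})_{\alpha\in H}$ is bounded and $R$ is strictly singular. By Rosenthal's theorem one of them is weakly Cauchy, and hence all of them are.

Choose $\alpha_\xi<\beta_\xi$ in $H$, for $\xi<\omega_1$, with $\beta_\xi<\alpha_\eta$ whenever $\xi<\eta$. Let $c$ be the indicator function of $\{\alpha_\xi:\xi<\omega_1\}$. By \eqref{eq:rows}, each operator $V_c(U_{\alpha_\xi}-U_{\beta_\xi})-I_X$ is strictly singular. Thus for each $\xi$ there is $m$ such that
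\begin{equation*}
 \norm{V_c(U_{\alpha_\xi}-U_{\beta_\xi})y_m-y_m}<\frac12.
\end{equation*}
Some $m$ works for an increasing sequence $(\xi_i)_{i\in\N}$. By \eqref{eq:approx-R}, the vectors
\begin{equation*}
 V_c\bigl(Rx_{\alpha_{\xi_i},m}-Rx_{\beta_{\xi_i},m}\bigr)\qquad(i\in\N)
\end{equation*}
lie within $3/4$ of the unit vector $y_m$. By the preceding paragraph they form a weakly null sequence, which is impossible.
\end{proof}

\section{The ladder space}\label{sec:space}

From now on, $A$ is an arbitrary unital Banach algebra. Put
\begin{equation*}
 \lambda=|A|^{\aleph_0},\qquad\kappa=\lambda^+.
\end{equation*}
Then $\lambda^{\aleph_0}=\lambda$, the cardinal $\kappa$ is regular, and $\kappa^{\aleph_0}=\kappa$.

We first describe the set of coordinates. Partition $\kappa$ into sets $\Omega_h$ of cardinality $\kappa$, indexed by the finite sequences $h$ of even length of ordinals below $\kappa$. The empty sequence is included.

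\begin{definition}
A \emph{ladder} $\zeta$ is a sequence of ordinals
\begin{equation*}
 \alpha_1^\zeta<\beta_1^\zeta<\alpha_2^\zeta<\beta_2^\zeta<\dots<\kappa
\end{equation*}
such that, for every $n$, both $\alpha_n^\zeta$ and $\beta_n^\zeta$ belong to $\Omega_h$, where $h$ is the sequence of the first $2(n-1)$ terms of $\zeta$.

A \emph{test sequence} is a sequence $u=(u_k)$ of finitely supported functions $\N\times\kappa\to A$, with $\sum_{n,\alpha}\norm{u_k(n,\alpha)}\leq2$, for which there are integers $1\leq n_1<n_2<\cdots$ such that $u_k$ is supported in $[n_k,n_{k+1})\times\kappa$.
\end{definition}

If $\xi$ and $\zeta$ are distinct ladders, then
\begin{equation}\label{eq:almost-disjoint}
 \{\alpha_n^\xi,\beta_n^\xi\}\cap\{\alpha_n^\zeta,\beta_n^\zeta\}=\varnothing
 \qquad\text{for all large }n.
\end{equation}
There are $\kappa$ test sequences, so we may choose pairwise disjoint stationary sets
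\begin{equation*}
 S_u\subseteq\{\delta<\kappa:\operatorname{cf}\delta=\omega\},
\end{equation*}
one for each test sequence $u$. Let $\Lambda$ be the set of all ladders whose supremum belongs to one of these sets. For $\zeta\in\Lambda$, let $u^\zeta$ be the test sequence $u$ with $\sup\zeta\in S_u$. Notice that $u^\zeta$ depends only on $\sup\zeta$. Our set of coordinates is
\begin{equation*}
 \Gamma=\N\times(\kappa\sqcup\Lambda).
\end{equation*}
We call $n$ the \emph{level} of the coordinate $(n,t)$. For a function $v\colon\Gamma\to A$, we write $v|_n$ for its restriction to level $n$, and $Pv$ and $Qv$ for its restrictions to $\N\times\kappa$ and $\N\times\Lambda$. Restrictions, and the terms of test sequences, are extended by zero. The function $e_{n,t}$ takes the value $1_A$ at $(n,t)$ and vanishes elsewhere. The algebra $A$ acts on functions by left multiplication.

Let $L=\ell_1(\Gamma,A)$, with norm $\norm\cdot_1$, and let
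\begin{equation*}
 E=c_0\bigl(\N,\ell_1(\kappa,A)\bigr)\oplus_1\ell_1\bigl(\Lambda,c_0(\N,A)\bigr).
\end{equation*}
We regard $E$ as a space of functions on $\Gamma$, with
\begin{equation*}
 \norm v_E=\sup_n\sum_{\alpha<\kappa}\norm{v(n,\alpha)}+\sum_{\zeta\in\Lambda}\sup_n\norm{v(n,\zeta)}.
\end{equation*}
Then $\norm{v|_n}_1\leq\norm v_E\leq\norm v_1$. Every $v\in E$ has countable support and satisfies $\norm{v|_n}_1\to0$ as $n\to\infty$.

For $v\in E$, define
\begin{equation*}
 Uv=\sum_{\zeta\in\Lambda}\sum_{n\in\N}v(n,\zeta)u_n^\zeta,
 \qquad
 Dv=\sum_{\zeta\in\Lambda}\sum_{n\in\N}v(n,\zeta)\bigl(e_{n,\alpha_n^\zeta}-e_{n,\beta_n^\zeta}\bigr).
\end{equation*}
For fixed $\zeta$, the terms of either inner series occupy disjoint sets of levels. Hence $U$ and $D$ have norm at most $2$ on $E$, and clearly also on $L$. They commute with the action of $A$, and $U=PUQ$, $D=PDQ$. Put
\begin{equation*}
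 p_0=I,\qquad p_1=P,\qquad p_2=Q,\qquad p_3=P-U,\qquad p_4=P-D.
\end{equation*}
These maps have norm at most $3$ on both $E$ and $L$. None of them lowers levels, because $u_n^\zeta$ is supported on levels at least $n$. Therefore
\begin{equation}\label{eq:levels}
 \norm{(p_rv)|_n}_1\leq3\sum_{m\leq n}\norm{v|_m}_1.
\end{equation}

We next introduce the scales. Put $m_j=j!$, so that
\begin{equation}\label{eq:growth}
 \sum_{i<j}m_i\leq\frac{2m_j}j,\qquad\sum_{i\leq j}m_i\leq2m_j,\qquad\sum_{i>j}\frac1{m_i}\leq\frac1{jm_j}.
\end{equation}
For $j\in\N$ and $v\in E$, let
\begin{equation*}
 K_j(v)=\inf\bigl\{m_j^{-1}\norm{v'}_1+m_j\norm{v''}_E:v=v'+v'',\ v'\in L,\ v''\in E\bigr\}.
\end{equation*}
This is an equivalent norm on $E$. More precisely,
\begin{equation}\label{eq:K-bounds}
 m_j^{-1}\norm v_E\leq K_j(v)\leq\min\bigl\{m_j^{-1}\norm v_1,\ m_j\norm v_E\bigr\}.
\end{equation}
If $G\subseteq\N$ has at most $m_j^2$ elements and $v=v'+v''$, then $\sum_{n\in G}\norm{v|_n}_1$ is at most $\norm{v'}_1+m_j^2\norm{v''}_E$. Hence
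\begin{equation}\label{eq:K-lower}
 \sum_{n\in G}\norm{v|_n}_1\leq m_jK_j(v).
\end{equation}
Let $r(j)\in\{0,1,2,3,4\}$ be the residue of $j$ modulo $5$, and put
\begin{equation*}
 \norm v_*=\sum_{j\in\N}K_j(p_{r(j)}v)\in[0,\infty].
\end{equation*}
Then $m_5^{-1}\norm v_E\leq\norm v_*\leq6\norm v_1$, and $\norm{av}_*\leq\norm a\norm v_*$ for $a\in A$.

Finally, let $F=\ell_1(B_A)$ be the convolution algebra of the multiplicative monoid $B_A$, with point masses $\delta_a$. Define
\begin{equation*}
 \pi\colon F\longrightarrow A,\quad\pi(\delta_a)=a,
 \qquad\quad
 \sigma\colon A\longrightarrow F,\quad\sigma(a)=\norm a\,\delta_{a/\norm a},
\end{equation*}
with $\sigma(0)=0$. The map $\pi$ is a contractive unital homomorphism. The map $\sigma$ is not linear, but $\pi\sigma(a)=a$ and $\norm{\sigma(a)}=\norm a$. We apply both maps to functions pointwise.

\begin{definition}
For $x\colon\Gamma\to F$, put
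\begin{equation*}
 \tau(x)=\sum_{(n,t)\in\Gamma}2^{-n}\norm{x(n,t)}_F.
\end{equation*}
The space $X$ consists of the functions $x\colon\Gamma\to F$ such that $\pi x\in E$ and
\begin{equation*}
 \norm x=\tau(x)+\norm{\pi x}_*<\infty.
\end{equation*}
\end{definition}

A Cauchy sequence in $X$ converges for $\tau$, and its image under $\pi$ converges in $E$. The two limits are compatible, since both are pointwise limits, and Fatou's lemma gives convergence in $X$. Thus $X$ is a Banach space. Its elements have countable support, so $|X|\leq\kappa$.

If $v\in L$, then $\sigma(v)\in X$ and $\norm{\sigma(v)}\leq7\norm v_1$. If $v$ is supported on levels at least $n$, then also
\begin{equation}\label{eq:small-tau}
 \tau(\sigma(v))\leq2^{-n}\norm v_1.
\end{equation}
For $f\in F$, let $M_f$ denote pointwise left multiplication by $f$ on $X$. Then
\begin{equation}\label{eq:action}
 \norm{M_fx}\leq\norm f_F\,\tau(x)+\norm{\pi f}\,\norm{\pi x}_*,
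\end{equation}
so $f\mapsto M_f$ is a contractive unital homomorphism from $F$ to $\B(X)$.

\section{Weakly null sequences}\label{sec:weakly-null}

Each of the three $\ell_1$-sums in the definition of $X$ places a restriction on weakly null sequences.

\begin{lemma}[Tightness]\label{lem:tight}
Let $(x_k)$ be weakly null in $X$, and put $v_k=\pi x_k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\tau(x_k)\to0$. In particular, $\norm{v_k|_n}_1\to0$ as $k\to\infty$, for each $n$.
\item For every $\varepsilon>0$ there is a finite set $\Lambda_0\subseteq\Lambda$ such that
\begin{equation*}
 \sum_{\zeta\notin\Lambda_0}\sup_n\norm{v_k(n,\zeta)}<\varepsilon\qquad(k\in\N).
\end{equation*}
\item For every $\varepsilon>0$ there is $j$ such that
\begin{equation*}
 \sum_{i\geq j}K_i(p_{r(i)}v_k)<\varepsilon\qquad(k\in\N).
\end{equation*}
\item If $\norm{v_k}_E\to0$, then $\norm{x_k}\to0$.
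\end{enumerate}
\end{lemma}

\begin{proof}
The norm $\tau$ is a weighted $\ell_1$-norm on $\Gamma\times B_A$, so (i) follows from Schur's theorem. For (ii), apply Lemma~\ref{lem:tails} to the images of the $x_k$ in $\ell_1(\Lambda,c_0(\N,A))$. For (iii), apply it to their images in the $\ell_1$-sum of the spaces $(E,K_i)$. Part (iv) follows from (i), (iii) and \eqref{eq:K-bounds}.
\end{proof}

We also need a supply of weakly null sequences.

\begin{definition}
A sequence $(v_k)$ in $L$ is \emph{flat} if $v_k$ is supported on levels at least $k$, and there is a constant $C$ such that
\begin{equation*}
 \norm{v_k}_1\leq C,\qquad\Bigl\|\sum_{k\in G}v_k\Bigr\|_E\leq C
\end{equation*}
for all $k\in\N$ and all finite sets $G\subseteq\N$.

Let $a_k\in B_A$ and $n_1<n_2<\cdots$. A sequence $(a_ke_{n_k,\alpha_k})$, with $\alpha_k<\kappa$, is \emph{elementary of the first kind}. A sequence $(a_ke_{n_k,\zeta})$, with a fixed $\zeta\in\Lambda$, is \emph{elementary of the second kind}.
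\end{definition}

Test sequences and elementary sequences are flat. Flatness is preserved by taking subsequences and linear combinations, and by applying $U$ or $D$.

\begin{lemma}[Flat sequences]\label{lem:flat}
Let $(v_k)$ be flat, with constant $C$. Then $(\sigma(v_k))$ is weakly null in $X$. If $p_{r(j)}v_k=0$ for all $k$, then
\begin{equation}\label{eq:flat-scale}
 \Bigl\|\sum_{k\leq m_j^2}\sigma(v_k)\Bigr\|\leq\frac{10Cm_j}j.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:K-bounds} and \eqref{eq:small-tau}, every finite set $G\subseteq\N$ satisfies
\begin{equation*}
 \Bigl\|\sum_{k\in G}\sigma(v_k)\Bigr\|\leq C+3C\sum_{i\in\N}\min\{|G|/m_i,\ m_i\}.
\end{equation*}
The right-hand side is $o(|G|)$, by dominated convergence. Thus the Ces\`aro means of every subsequence of $(\sigma(v_k))$ tend to zero, and the sequence is weakly null. If $p_{r(j)}v_k=0$ for all $k$, then the term $i=j$ can be omitted. For $|G|=m_j^2$, the remaining terms have sum at most $3m_j/j$, by \eqref{eq:growth}. This proves \eqref{eq:flat-scale}.
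\end{proof}

The scales with $r(j)=0$ ensure that elementary sequences suffice to detect complete continuity.

\begin{proposition}[A test for complete continuity]\label{prop:test}
Let $S\in\B(X)$. If $\norm{S\sigma(v_k)}\to0$ for every elementary sequence $(v_k)$, then $S\in\V(X)$.
\end{proposition}

\begin{proof}
Let $(x_k)$ be weakly null, put $v_k=\pi x_k$, and let $\varepsilon>0$. Choose $j$ as in Lemma~\ref{lem:tight}(iii), with $r(j)=0$. Then $K_j(v_k)<\varepsilon$, so we can write
\begin{equation*}
 v_k=v_k'+v_k'',\qquad\norm{v_k'}_1\leq\varepsilon m_j,\qquad\norm{v_k''}_E\leq\varepsilon/m_j.
\end{equation*}
Choose $\Lambda_0$ as in Lemma~\ref{lem:tight}(ii), with $\varepsilon/m_j$ in place of $\varepsilon$. By Lemma~\ref{lem:tight}(i), there are integers $n_k\to\infty$ such that $\sum_{n<n_k}\norm{v_k|_n}_1\to0$. Put
\begin{equation*}
 \Delta_k=\{(n,t):n\geq n_k,\ t\in\kappa\sqcup\Lambda_0\},\qquad w_k=1_{\Delta_k}v_k'.
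\end{equation*}
For all large $k$,
\begin{equation*}
 \norm{v_k-w_k}_E\leq\norm{1_{\Delta_k}v_k''}_E+\norm{1_{\Gamma\setminus\Delta_k}v_k}_E\leq3\varepsilon/m_j.
\end{equation*}
Splitting the sum which defines $\norm\cdot_*$ at $j$, and using \eqref{eq:growth} and \eqref{eq:K-bounds}, we obtain
\begin{equation*}
 \norm{v_k-w_k}_*\leq\frac{9\varepsilon}{m_j}\sum_{i\leq j}m_i+\sum_{i>j}K_i(p_{r(i)}v_k)+3\norm{w_k}_1\sum_{i>j}\frac1{m_i}\leq20\varepsilon.
\end{equation*}
Both $\tau(x_k)$ and $\tau(\sigma(w_k))$ tend to zero. Therefore
\begin{equation}\label{eq:approximation}
 \limsup_k\norm{x_k-\sigma(w_k)}\leq20\varepsilon.
\end{equation}

Now put
\begin{equation*}
 c_k=\sup\{\norm{S\sigma(ae_{n,t})}:a\in B_A,\ (n,t)\in\Delta_k\}.
\end{equation*}
Since $\Lambda_0$ is finite, every sequence of functions $a_ke_{\gamma_k}$ with $a_k\in B_A$ and $\gamma_k\in\Delta_k$ has an elementary subsequence, and so does each of its subsequences. The hypothesis thus gives $c_k\to0$. We have an absolutely convergent expansion
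\begin{equation*}
 \sigma(w_k)=\sum_{\gamma\in\operatorname{supp}w_k}\norm{w_k(\gamma)}\,\sigma\Bigl(\frac{w_k(\gamma)}{\norm{w_k(\gamma)}}e_\gamma\Bigr),
\end{equation*}
so $\norm{S\sigma(w_k)}\leq c_k\varepsilon m_j\to0$. By \eqref{eq:approximation}, $\limsup_k\norm{Sx_k}\leq20\varepsilon\norm S$. As $\varepsilon$ was arbitrary, $S$ is completely continuous.
\end{proof}

\section{The operators on the ladder space}\label{sec:operators}

For $T\in\B(X)$, define a map, in general non-linear, by
\begin{equation*}
 \hT\colon L\longrightarrow E,\qquad\hT v=\pi T\sigma(v).
\end{equation*}
For sequences in $E$, we write $v_k\approx w_k$ if $\norm{v_k-w_k}_E\to0$.

If $(v_k)$ is flat, then $(T\sigma(v_k))$ is weakly null, so Lemma~\ref{lem:tight} applies to $(\hT v_k)$. If $(w_k)$ is also flat, then
\begin{equation}\label{eq:additive}
 \hT(v_k\pm w_k)\approx\hT v_k\pm\hT w_k.
\end{equation}
Indeed, the vector $\sigma(v_k\pm w_k)-\sigma(v_k)\mp\sigma(w_k)$ is annihilated by $\pi$, so its norm tends to zero by \eqref{eq:small-tau}.

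We begin by showing that every operator asymptotically preserves the kernels of $p_1,\dots,p_4$.

\begin{lemma}[The four subspaces]\label{lem:invariance}
Let $T\in\B(X)$ and $r\in\{1,2,3,4\}$. If $(v_k)$ is flat and $p_rv_k=0$ for all $k$, then $p_r\hT v_k\approx0$.
\end{lemma}

\begin{proof}
Put $w_k=p_r\hT v_k$. We first prove that
\begin{equation}\label{eq:sup-level}
 \sup_n\norm{w_k|_n}_1\longrightarrow0.
\end{equation}
Otherwise, after passing to a subsequence, there are $\eta>0$ and levels $n_k$ with $\norm{w_k|_{n_k}}_1>\eta$. By Lemma~\ref{lem:tight}(i) and \eqref{eq:levels}, the numbers $\norm{w_k|_n}_1$ tend to zero as $k\to\infty$ for fixed $n$. They also tend to zero as $n\to\infty$ for fixed $k$. Passing to a further subsequence, we may therefore assume that $(n_k)$ is strictly increasing and
\begin{equation*}
 \norm{w_l|_{n_k}}_1<2^{-l-1}\eta\qquad(l\ne k).
\end{equation*}
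Let $r(j)=r$ and $N=m_j^2$. The function $\sum_{k\leq N}w_k$ has $\ell_1$-norm at least $\eta/2$ on each of the levels $n_1,\dots,n_N$. By \eqref{eq:K-lower} and \eqref{eq:flat-scale},
\begin{equation*}
 \frac{\eta m_j}2\leq K_j\Bigl(\sum_{k\leq N}w_k\Bigr)\leq\Bigl\|T\sum_{k\leq N}\sigma(v_k)\Bigr\|\leq\frac{10C\norm Tm_j}j,
\end{equation*}
where $C$ is the constant of $(v_k)$. This is false for large $j$, which proves \eqref{eq:sup-level}.

If $r\ne2$, then $w_k=Pw_k$, and \eqref{eq:sup-level} is the required conclusion. If $r=2$, then $w_k=Q\hT v_k$, and we combine \eqref{eq:sup-level} with Lemma~\ref{lem:tight}(ii).
\end{proof}

\begin{lemma}[Asymptotic commutation]\label{lem:commute}
Let $T\in\B(X)$, and let $(z_k)$ be elementary of the second kind. Then
\begin{equation*}
 P\hT z_k\approx0,\qquad\hT Uz_k\approx U\hT z_k,\qquad\hT Dz_k\approx D\hT z_k.
\end{equation*}
\end{lemma}

\begin{proof}
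We have $p_1z_k=0$, $p_2Uz_k=0$ and $p_3(z_k+Uz_k)=0$. Lemma~\ref{lem:invariance} and \eqref{eq:additive} give
\begin{equation*}
 P\hT z_k\approx0,\qquad Q\hT Uz_k\approx0,\qquad(P-U)(\hT z_k+\hT Uz_k)\approx0.
\end{equation*}
Since $U=UQ$, the first two relations reduce the third to $\hT Uz_k-U\hT z_k\approx0$. The argument for $D$ is the same, with $p_4$ in place of $p_3$.
\end{proof}

Distinct ladders are eventually disjoint. Along weakly null sequences, this allows us to recover each ladder coordinate from the image under $D$.

\begin{lemma}[Recovering a ladder]\label{lem:recover}
Let $(x_k)$ be weakly null in $X$, put $g_k=\pi x_k$, and let $\xi\in\Lambda$. Then
\begin{equation*}
 \sup_n\bigl\|g_k(n,\xi)-(Dg_k)(n,\alpha_n^\xi)\bigr\|\longrightarrow0.
\end{equation*}
\end{lemma}

\begin{proof}
The norm inside the supremum is at most the sum of $\norm{g_k(n,\zeta)}$ over those $\zeta\ne\xi$ for which $\alpha_n^\xi\in\{\alpha_n^\zeta,\beta_n^\zeta\}$. Given $\varepsilon>0$, choose $\Lambda_0$ as in Lemma~\ref{lem:tight}(ii). By \eqref{eq:almost-disjoint}, there is $n_0$ such that no member of $\Lambda_0$ contributes when $n\geq n_0$. For these $n$, the sum is less than $\varepsilon$. For each $n<n_0$, it tends to zero as $k\to\infty$, by Lemma~\ref{lem:tight}(i).
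\end{proof}

The next lemma is the only place where stationarity is used.

\begin{lemma}[Choosing a ladder]\label{lem:choose}
Let $T\in\B(X)$ and let $u$ be a test sequence. There are $\delta\in S_u$, ordinals $\gamma_k\uparrow\delta$, and a ladder $\zeta$ with $\sup\zeta=\delta$, such that
\begin{equation*}
 y_k=P\hT e_{k,\alpha_k^\zeta}-P\hT e_{k,\beta_k^\zeta}
\end{equation*}
is supported in $\N\times[\gamma_k,\delta)$ for every $k$.
\end{lemma}

\begin{proof}
Let $\gamma<\kappa$, and let $h$ be a sequence of $2(k-1)$ ordinals below $\kappa$. There are at most $\lambda$ countably supported functions from $\N\times\gamma$ to $A$, whereas $|\Omega_h|=\lambda^+$. Hence we can choose $\alpha<\beta$ in $\Omega_h$, both greater than $\gamma$, such that $P\hT e_{k,\alpha}$ and $P\hT e_{k,\beta}$ agree on $\N\times\gamma$. Choose $f(h,\gamma)<\kappa$, greater than $\beta$, such that both functions are supported in $\N\times f(h,\gamma)$.

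Since $\kappa$ is regular, there is a closed unbounded set of ordinals $\delta<\kappa$ such that $f(h,\gamma)<\delta$ whenever $\gamma$ and all the terms of $h$ are less than $\delta$. Choose such a $\delta$ in $S_u$, and choose $\gamma_k\uparrow\delta$. Define $\zeta$ recursively. If $h$ consists of its first $2(k-1)$ terms, let $\gamma$ be the maximum of $\gamma_k$ and these terms, and let $(\alpha_k^\zeta,\beta_k^\zeta)$ be the pair chosen above for $h$ and $\gamma$. This ladder has the required properties.
\end{proof}

\begin{proposition}[Local multiplication]\label{prop:local}
Let $T\in\B(X)$. Every test sequence has a subsequence $(u_k)$ such that
\begin{equation*}
 \hT u_k\approx b_ku_k
\end{equation*}
for some elements $b_k\in A$.
\end{proposition}

\begin{proof}
Each term of a test sequence occupies finitely many levels. Moreover, the numbers $\norm{(\hT u_k)|_n}_1$ tend to zero in each variable when the other is fixed. We may therefore pass to a subsequence $u=(u_k)$ such that
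\begin{equation}\label{eq:sparse}
 \norm{(\hT u_k)|_n}_1<2^{-k}
\end{equation}
whenever $u_l|_n\ne0$ for some $l\ne k$. This subsequence is again a test sequence. Apply Lemma~\ref{lem:choose} to it, obtaining $\delta$, $(\gamma_k)$, $\zeta$ and $(y_k)$, and put
\begin{equation*}
 z_k=e_{k,\zeta},\qquad g_k=\hT z_k.
\end{equation*}
Then $Uz_k=u_k$ and $Dz_k=e_{k,\alpha_k^\zeta}-e_{k,\beta_k^\zeta}$. By Lemma~\ref{lem:commute} and \eqref{eq:additive},
\begin{equation}\label{eq:two-relations}
 \hT u_k\approx Ug_k,\qquad Dg_k\approx y_k.
\end{equation}

Let $\xi\in\Lambda$ satisfy $\sup\xi\ne\delta$. We claim that
\begin{equation*}
 \sup_n\norm{y_k(n,\alpha_n^\xi)}\longrightarrow0.
\end{equation*}
If $\sup\xi<\delta$, the supremum is zero as soon as $\gamma_k>\sup\xi$. If $\sup\xi>\delta$, then $\alpha_n^\xi\geq\delta$ for all but finitely many $n$. For those $n$, we have $y_k(n,\alpha_n^\xi)=0$ for every $k$. The remaining levels are covered by Lemma~\ref{lem:tight}(i). This proves the claim.

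By \eqref{eq:two-relations} and Lemma~\ref{lem:recover}, it follows that $\sup_n\norm{g_k(n,\xi)}\to0$ for each such $\xi$. Lemma~\ref{lem:tight}(ii) now gives
\begin{equation*}
 \sum_{\sup\xi\ne\delta}\sup_n\norm{g_k(n,\xi)}\longrightarrow0.
\end{equation*}
Every ladder $\xi$ with supremum $\delta$ satisfies $u^\xi=u$. Consequently,
\begin{equation*}
 \hT u_k\approx Ug_k\approx\sum_{l\in\N}b_{kl}u_l,
 \qquad\text{where}\quad b_{kl}=\sum_{\sup\xi=\delta}g_k(l,\xi).
\end{equation*}
Restrict this relation to the levels occupied by the $u_l$ with $l\ne k$. By \eqref{eq:sparse}, we obtain $\sum_{l\ne k}b_{kl}u_l\approx0$. Thus $\hT u_k\approx b_{kk}u_k$.
\end{proof}

Test sequences with two coordinates in each term allow us to compare the multipliers.

\begin{proposition}[A single multiplier]\label{prop:global}
For every $T\in\B(X)$ there is $a\in A$ such that $T-M_{\sigma(a)}\in\V(X)$.
\end{proposition}

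\begin{proof}
Put $b(n)=(\hT e_{n,0})(n,0)\in A$. Let $w_k=a_ke_{n_k,\alpha_k}$ be elementary of the first kind, and let $l_k\to\infty$ with $l_k\ne n_k$. We claim that
\begin{equation}\label{eq:compare}
 \hT w_k\approx b(l_k)w_k.
\end{equation}
It suffices to show that every subsequence has a further subsequence along which this holds. We may therefore assume that $(e_{l_k,0})$, $(w_k)$ and their sum are test sequences. After three applications of Proposition~\ref{prop:local}, we may also assume that
\begin{equation*}
 \hT e_{l_k,0}\approx c_ke_{l_k,0},\qquad
 \hT w_k\approx c_k'w_k,\qquad
 \hT(e_{l_k,0}+w_k)\approx c_k''(e_{l_k,0}+w_k)
\end{equation*}
for some $c_k,c_k',c_k''\in A$. The first relation gives $c_k-b(l_k)\to0$. Using \eqref{eq:additive} and comparing the levels $l_k$ and $n_k$, we find that $c_k-c_k''\to0$ and $c_k'w_k\approx c_k''w_k$. This proves \eqref{eq:compare}.

Taking $w_k=e_{n_k,0}$ in \eqref{eq:compare} gives $b(n_k)-b(l_k)\to0$. Since $(n_k)$ and $(l_k)$ were arbitrary, $(b(n))$ is a Cauchy sequence. Let $a$ be its limit, and put
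\begin{equation*}
 S=T-M_{\sigma(a)},
\end{equation*}
so that $\hS v=\hT v-av$. By \eqref{eq:compare} with $l_k=n_k+1$, we have $\hS w_k\approx0$ for every elementary sequence $(w_k)$ of the first kind.

Now let $(z_k)$ be elementary of the second kind. Then $(Dz_k)$ is the difference of two elementary sequences of the first kind, so $\hS Dz_k\approx0$ by \eqref{eq:additive}. Applying Lemma~\ref{lem:commute} to $S$, we obtain
\begin{equation*}
 P\hS z_k\approx0,\qquad D\hS z_k\approx0.
\end{equation*}
By Lemma~\ref{lem:recover} and Lemma~\ref{lem:tight}(ii), the second relation implies that $Q\hS z_k\approx0$. Hence $\hS z_k\approx0$.

We have shown that $\hS v_k\approx0$ for every elementary sequence $(v_k)$. Lemma~\ref{lem:tight}(iv) gives $\norm{S\sigma(v_k)}\to0$, and so $S\in\V(X)$ by Proposition~\ref{prop:test}.
\end{proof}

It remains to identify the product and the norm of the quotient.

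\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the space constructed in Section~\ref{sec:space}. Its density character is at most $\kappa=(|A|^{\aleph_0})^+$.

If $f\in\ker\pi$, then $\norm{M_fx}\leq\norm f_F\,\tau(x)$ by \eqref{eq:action}. Thus $M_f\in\V(X)$, by Lemma~\ref{lem:tight}(i). The homomorphism $f\mapsto M_f+\V(X)$ therefore factors through $\pi$ and induces a unital algebra homomorphism
\begin{equation*}
 \Phi\colon A\longrightarrow\B(X)/\V(X),\qquad\Phi(a)=M_{\sigma(a)}+\V(X).
\end{equation*}
It is contractive because $\norm{M_{\sigma(a)}}\leq\norm{\sigma(a)}=\norm a$. It is surjective by Proposition~\ref{prop:global}.

For the reverse norm inequality, put $x_k=\sigma(e_{k,0})$. This sequence is weakly null by Lemma~\ref{lem:flat}. The map $p_2$ annihilates $ae_{k,0}$, and the other four maps $p_r$ fix it. Hence \eqref{eq:K-bounds} gives
\begin{equation*}
 \norm{ae_{k,0}}_*=c\norm a,\qquad\text{where}\quad c=\sum_{r(j)\ne2}\frac1{m_j}>0.
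\end{equation*}
It follows that $\norm{x_k}\to c$ and $\norm{M_{\sigma(a)}x_k}\to c\norm a$. If $S\in\V(X)$, then $\norm{Sx_k}\to0$, and therefore
\begin{equation*}
 \norm{M_{\sigma(a)}+S}\geq\norm a.
\end{equation*}
Thus $\Phi$ is an isometric isomorphism.
\end{proof}

\begin{remark}[The extension need not split]\label{rem:nosplit}
The lifts $M_{\delta_a}$, for $a\in B_A$, depend multiplicatively but not additively on $a$. This cannot be avoided in general, for a reason similar to the obstruction in \cite{AA}.

Let $Y$ be any Banach space with $\B(Y)/\V(Y)\cong\B(\ell_2)$, and suppose that $\rho\colon\B(\ell_2)\to\B(Y)$ is a bounded homomorphism splitting the quotient map. Let $(\varepsilon_{ij})$ be the usual matrix units. Choose $y\in Y$ and $\varphi\in Y^*$ with $\rho(\varepsilon_{11})y=y$ and $\varphi(y)=1$. The formulas
\begin{equation*}
 (c_i)\longmapsto\sum_ic_i\rho(\varepsilon_{i1})y,
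 \qquad
 z\longmapsto\bigl(\varphi(\rho(\varepsilon_{1j})z)\bigr)_j
\end{equation*}
define operators $\ell_2\to Y\to\ell_2$ whose composition is the identity. Hence $Y$ contains a complemented copy of $\ell_2$. The corresponding corner of $\B(Y)/\V(Y)$ is $\B(\ell_2)/\K(\ell_2)$, which is simple and infinite-dimensional. No corner of $\B(\ell_2)$ has both properties, so $\rho$ cannot exist.
\end{remark}

\end{document}
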